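\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers \textwidth=16.00cm \textheight=22cm \topmargin=0.00cm
\headsep=1cm \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definition and remark}[theorem]{Definition and Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation and reminder}[theorem]{Notation and Reminder}
\newtheorem{convention and notation}[theorem]{Convention and Notation}
\newtheorem{construction and examples}[theorem]{Construction and Examples}
\newtheorem{problem and remark}[theorem]{Problem and Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
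\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\length{\operatorname{length}}
\newcommand\Coker{\operatorname{Coker}}

\begin{document}

\title[ON SMOOTH SURFACES OF MAXIMAL DEFICIENCY]
{ON SMOOTH SURFACES OF MAXIMAL DEFICIENCY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X \subset \PP^r$ (with $r \geq 4$) be a smooth non-degenerate complex surface of degree $d$. By a theorem of Lazarsfeld, the hypersurfaces of degree $k$ cut out a complete linear system on $X$ if $k \geq d-r+2$. We bound the deficiency of this system in all the remaining degrees: for $1 \leq k \leq d-r+1$ we show that $h^1(\PP^r,\cI_X(k)) \leq \binom{k+1}{2}(d-r+2-k)$. In $\PP^5$ this bound is optimal for all $d$ and all $k$. Moreover, a surface in $\PP^5$ which attains it in a single degree $k \geq 2$ is a divisor of bidegree $(d-2,1)$ on the Segre threefold $\PP^1\times\PP^2$, and then attains it in every degree. In particular, the maximal length of the first deficiency module of a smooth surface of degree $d$ in $\PP^5$ is $\binom{d-1}{4}$. For smooth threefolds we obtain a bound which in $\PP^7$ is optimal up to replacing $d$ by $d+1$. The proofs rest on an inequality for the first cohomology of vector bundles with regular dual, which we deduce from the decomposition theorem of Eisenbud and Schreyer.
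\end{abstract}

\maketitle \thispagestyle{empty}

\section{Introduction}

\subsection*{The deficiency of a projective variety}
Let $X \subset \PP^r$ be a non-degenerate irreducible complex projective variety of degree $d$. The number
$$h^1(\PP^r,\cI_X(k)) = \dim \Coker\big(H^0(\PP^r,\cO_{\PP^r}(k)) \to H^0(X,\cO_X(k))\big)$$
is the deficiency of the linear system which the hypersurfaces of degree $k$ cut out on $X$. There are two basic problems about these numbers. The first is to find from which degree on they vanish. Castelnuovo and Gruson, Lazarsfeld and Peskine \cite{GLP} solved it for curves. Lazarsfeld \cite{L1} solved it for smooth surfaces, after earlier work of Pinkham \cite{Pi}, and Kwak \cite{K} gave a nearly optimal answer for smooth threefolds.

The second problem is to find how large the deficiency can be before it vanishes. For curves, this is the problem of bounding the Rao function. Optimal bounds for locally Cohen-Macaulay curves are due to Martin-Deschamps and Perrin \cite{MP} in $\PP^3$ and to Nagel \cite{N} in $\PP^r$, and refinements are due to Mir\'o-Roig and Nollet \cite{MN}. For surfaces, bounds on the cohomology were obtained by Brodmann and Vogel \cite{BV}. To our knowledge, the maximal deficiency of a smooth surface of given degree has not been determined.

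\subsection*{Surfaces of maximal deficiency}
We solve the second problem for smooth surfaces in $\PP^5$. This is the decisive ambient space for a bound in terms of $d$ and $k$ which holds in all $\PP^r$ with $r \geq 5$: a smooth surface in such a space projects isomorphically to $\PP^5$, and the projection cannot lower the deficiency. We prove that each smooth non-degenerate surface $X \subset \PP^5$ of degree $d$ satisfies
$$h^1(\PP^5,\cI_X(k)) \leq \binom{k+1}{2}(d-3-k) \quad \mbox{for } 1 \leq k \leq d-3.$$
Brodmann, Lee, Park and Schenzel \cite[Theorem 4.3 (a)]{BLPS} found that the right hand side is the deficiency of a divisor of bidegree $(d-2,1)$ on $\PP^1 \times \PP^2 \subset \PP^5$. So, one and the same surface is extremal in all degrees. We also show that no other surface is extremal in any of the degrees $2,\ldots,d-4$.

Our inequality has a version in each $\PP^r$ with $r \geq 4$, which contains Lazarsfeld's vanishing result as its last case. For $r \neq 5$ we do not determine the optimal bound.

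The vector bundle which we use is the one introduced by Lazarsfeld \cite{L1}, in the more flexible form given by Kwak \cite{K} (see also \cite{R}). In these papers its first Chern class serves to bound its regularity. The new point is to use this class a second time. Once the cohomology table of the bundle is decomposed according to Eisenbud and Schreyer \cite{ES}, the regularity bounds the size of each summand, and the first Chern class bounds their total weight.

\subsection*{Preview of results}
\textit{Section 2:} We recall what we need on regularity and on supernatural cohomology tables, and we compute the deficiency of certain divisors on $\PP^1 \times \PP^n$ (see Lemma~\ref{lem:segre}). \\
\textit{Section 3:} We bound the first cohomology of a vector bundle on $\PP^m$ with $(-2)$-regular dual in terms of its first Chern class, and we show that equality in one degree $\geq 2$ spreads to all degrees (see Theorem~\ref{thm:bundle}). \\
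\textit{Section 4:} We apply this to finite linear projections of smooth varieties of any dimension (see Theorem~\ref{thm:general}). This gives our bounds for surfaces and for threefolds (see Theorem~\ref{thm:surface} and Corollary~\ref{cor:threefold}). \\
\textit{Section 5:} We classify the surfaces of maximal deficiency in $\PP^5$ (see Theorem~\ref{thm:extremal} and Corollary~\ref{cor:length}). \\
\textit{Section 6:} We give examples in $\PP^r$ with $r \geq 6$ and state the problems which remain open.

\section{Preliminaries}

\subsection*{Deficiency and regularity}
We work over the field $\mathbb{C}$. Varieties are irreducible and reduced, and for a real number $x$ we write $x_+ := \max\{x,0\}$.

\begin{notation and reminder}\label{not:basic}
(A) Let $X \subset \PP^r$ be a smooth non-degenerate projective variety of dimension $n \geq 1$ and degree $d$. We set
$$\delta_X(k) := h^1(\PP^r,\cI_X(k)) \quad \mbox{and} \quad M(X) := \bigoplus_{k \in \mathbb{Z}} H^1(\PP^r,\cI_X(k)),$$
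and we call $\delta_X$ the \textit{deficiency function} and $M(X)$ the \textit{first deficiency module} of $X$. Observe that $\delta_X(k) = 0$ for all $k \leq 0$. The Hilbert function of $X$ is given by $h_X(k) = h^0(X,\cO_X(k)) - \delta_X(k)$.

\noindent (B) The \textit{$\Delta$-genus} of $X$ is the non-negative integer
$$\Delta(X) := d + n - h^0(X,\cO_X(1)).$$
It vanishes if and only if the complete linear system $|\cO_X(1)|$ embeds $X$ as a variety of minimal degree. A smooth surface of minimal degree $d \geq 5$ is a rational normal scroll. The non-degenerate threefolds of degree $3$ in $\PP^5$ are the scrolls $S(1,1,1) = \PP^1 \times \PP^2$, $S(0,1,2)$ and $S(0,0,3)$ (see \cite{EH}).

\noindent (C) A coherent sheaf $\cG$ on $\PP^m$ is \textit{$p$-regular} if $H^i(\PP^m,\cG(p-i)) = 0$ for all $i > 0$. It then is $q$-regular for all $q \geq p$, and $\cG(p)$ is generated by its global sections. The exterior powers of a $0$-regular vector bundle are again $0$-regular (see \cite[Section 1.8.A]{L2}).
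\end{notation and reminder}

\subsection*{Supernatural cohomology tables}

\begin{reminder}\label{rem:ES}
(A) A \textit{root sequence} of length $m$ is a sequence of integers $z = (z_1 > z_2 > \cdots > z_m)$. We set $z_0 := \infty$ and $z_{m+1} := -\infty$. For $0 \leq i \leq m$ and $k \in \mathbb{Z}$ let
$$\gamma^z_i(k) := \begin{cases} \displaystyle \frac{1}{m!}\prod_{l=1}^m |k - z_l| & \mbox{if } z_i > k > z_{i+1},\\ 0 & \mbox{otherwise.} \end{cases}$$
The family of these numbers is the \textit{supernatural table} with root sequence $z$. Observe that
\begin{equation}\label{eq:euler}
\sum_{i=0}^m (-1)^i\gamma^z_i(k) = \frac{1}{m!}\prod_{l=1}^m (k-z_l).
\end{equation}

\noindent (B) The decomposition theorem of Eisenbud and Schreyer \cite[Theorem 0.5]{ES} says the following. If $\cE$ is a vector bundle on $\PP^m$, there are a finite set $\mathcal{Z}$ of root sequences of length $m$ and positive rational numbers $a_z$, for $z \in \mathcal{Z}$, such that
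\begin{equation}\label{eq:ES}
h^i(\PP^m,\cE(k)) = \sum_{z \in \mathcal{Z}} a_z\,\gamma^z_i(k) \quad \mbox{for all } i \mbox{ and all } k.
\end{equation}
\end{reminder}

\subsection*{Divisors on Segre varieties}
For $n=2$, the following computation is \cite[Theorem 4.3 (a)]{BLPS}.

\begin{lemma}\label{lem:segre}
Let $n \geq 2$, let $d \geq n+2$, and let $W = \PP^1 \times \PP^n \subset \PP^{2n+1}$ be the Segre variety. Let $X \subset W$ be a smooth divisor of bidegree $(d-n,1)$. Then $X$ is a non-degenerate variety of dimension $n$ and degree $d$, and
$$\delta_X(k) = \binom{k+n-1}{n}(d-n-1-k)_+ \quad \mbox{for all } k \geq 1.$$
\end{lemma}

\begin{proof}
The divisor $X$ is very ample, hence connected, and its degree is $(d-n)+n = d$. It is non-degenerate because $H^0(W,\cO_W(1-d+n,0)) = 0$. As $W$ is arithmetically Cohen-Macaulay of dimension $\geq 3$, we have $H^i(\PP^{2n+1},\cI_W(k)) = 0$ for $i = 1,2$. So, the K\"unneth formula gives
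$$\delta_X(k) = h^1\big(W,\cO_W(k-d+n,k-1)\big) = h^1\big(\PP^1,\cO_{\PP^1}(k-d+n)\big)\cdot h^0\big(\PP^n,\cO_{\PP^n}(k-1)\big),$$
which is the stated value.
\end{proof}

\section{Vector Bundles with Regular Dual}

\subsection*{The root sequences}
Throughout this section we keep the following hypotheses.

\begin{convention and notation}\label{conv:bundle}
Let $n \geq 1$, set $m := n+1$, and let $\cE$ be a vector bundle of rank $\rho \geq 1$ on $\PP^m$ such that
\begin{equation}\label{eq:low}
H^i(\PP^m,\cE(1-i)) = 0 \quad \mbox{for } 0 \leq i \leq n.
\end{equation}
By Serre duality this means that $\cG := \cE^{\vee}(-2)$ is $0$-regular. In particular $\cG$ is generated by its global sections, so that
$$c := c_1(\cG) = -c_1(\cE) - 2\rho \geq 0.$$
We fix a decomposition (\ref{eq:ES}) of the cohomology table of $\cE$. For each $z \in \mathcal{Z}$ we set
$$u_l(z) := z_l + l - 2 \quad (1 \leq l \leq m) \qquad \mbox{and} \qquad w_z := \frac{a_z}{m}\sum_{l=1}^m u_l(z),$$
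and we call $w_z$ the \textit{weight} of $z$.
\end{convention and notation}

The next lemma expresses the two roles of the number $c$. Its statement (a) is Lazarsfeld's observation in \cite{L1}.

\begin{lemma}\label{lem:roots}
In the situation of Convention and Notation~\ref{conv:bundle} the following statements hold.
\begin{itemize}
\item[\rm{(a)}] The bundle $\cE$ is $(c+2)$-regular.
\item[\rm{(b)}] $c \geq u_1(z) \geq u_2(z) \geq \cdots \geq u_m(z) \geq 0$ for all $z \in \mathcal{Z}$.
\item[\rm{(c)}] $\sum_{z \in \mathcal{Z}} w_z = c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): We have $\cE(c+2) \cong \cG^{\vee} \otimes \det\cG \cong \bigwedge^{\rho-1}\cG$, and this bundle is $0$-regular by Notation and Reminder~\ref{not:basic} (C).

\noindent (b): As $z$ is strictly decreasing, the numbers $u_l(z)$ are weakly decreasing. All terms in (\ref{eq:ES}) are non-negative, so $\gamma^z_i(k)$ vanishes whenever $H^i(\PP^m,\cE(k))$ does.

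Assume that some $u_l(z)$ is negative, and choose $l$ minimal with this property. Then $z_{l-1} > 2-l > z_l$, whence $\gamma^z_{l-1}(2-l) \neq 0$. This contradicts (\ref{eq:low}) with $i = l-1$.

Assume that some $u_l(z)$ exceeds $c$, and choose $l$ maximal with this property. Then $z_l > c+2-l > z_{l+1}$, whence $\gamma^z_l(c+2-l) \neq 0$. This contradicts statement (a).

\noindent (c): By the Riemann-Roch theorem,
$$\chi(\cE(k)) = \frac{\rho}{m!}\,k^m + \frac{1}{(m-1)!}\Big(c_1(\cE) + \rho\,\frac{m+1}{2}\Big)k^{m-1} + \cdots.$$
Comparing coefficients by means of (\ref{eq:euler}) and (\ref{eq:ES}), we find
$$\sum_{z} a_z = \rho \qquad \mbox{and} \qquad \sum_z \frac{a_z}{m}\sum_{l=1}^m z_l = -c_1(\cE) - \rho\,\frac{m+1}{2}.$$
Since $\frac{1}{m}\sum_{l=1}^m (l-2) = \frac{m+1}{2} - 2$, it follows that $\sum_z w_z = -c_1(\cE) - 2\rho = c$.
\end{proof}

\subsection*{The bound on the first cohomology}

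\begin{theorem}\label{thm:bundle}
In the situation of Convention and Notation~\ref{conv:bundle}, set $\tau := h^1(\PP^m,\cE(1))$. Then $\tau \leq c$, and the following statements hold.
\begin{itemize}
\item[\rm{(a)}] $h^1(\PP^m,\cE(k)) = 0$ for all $k \geq c+1$.
\item[\rm{(b)}] For $1 \leq k \leq c$ we have
$$h^1(\PP^m,\cE(k)) \leq \binom{k+n-1}{n}(c+1-k)\Big(1 - \frac{c-\tau}{kc}\Big).$$
\item[\rm{(c)}] If the equality $h^1(\PP^m,\cE(k)) = \binom{k+n-1}{n}(c+1-k)$ holds for one $k$ with $2 \leq k \leq c$, it holds for all $k$ with $1 \leq k \leq c$.
\end{itemize}
\end{theorem}

\begin{proof}
(a): This follows from Lemma~\ref{lem:roots} (a). In particular $\tau = 0$ if $c = 0$, and we may assume from now on that $c \geq 1$.

\noindent (b): Let $1 \leq k \leq c$, and abbreviate $b_k := \binom{k+n-1}{n}$. For each integer $u$ with $0 \leq u \leq c$ we have
\begin{equation}\label{eq:convex}
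(u+1-k)_+ \leq u\,\frac{c+1-k}{c}.
\end{equation}
Indeed, the left hand side is a convex function of $u$, the right hand side is linear, and the two agree at $u = 0$ and at $u = c$. If $k \geq 2$, the left hand side is not linear on $[0,c]$, so that (\ref{eq:convex}) is strict for $0 < u < c$.

Write $\mathcal{Z} = \mathcal{Z}' \cup \mathcal{Z}''$, where $\mathcal{Z}'$ consists of the sequences with $u_2(z) = 0$ and $\mathcal{Z}''$ of those with $u_2(z) \geq 1$.

Let $z \in \mathcal{Z}'$. By Lemma~\ref{lem:roots} (b) we have $z = (u_1(z)+1,0,-1,\ldots,1-n)$ and $w_z = a_z u_1(z)/m$. Therefore
\begin{equation}\label{eq:first}
a_z\gamma^z_1(k) = \frac{a_z}{m}\,b_k\,\big(u_1(z)+1-k\big)_+ \leq w_z\,b_k\,\frac{c+1-k}{c},
\end{equation}
with equality if $k = 1$.

Let $z \in \mathcal{Z}''$. If $\gamma^z_1(k) \neq 0$, then $z_1 > k > z_2$. In this case Lemma~\ref{lem:roots} (b) gives $0 < k - z_2 \leq k-1$ and $0 < k - z_l \leq k+l-2$ for $3 \leq l \leq m$. As moreover $a_z u_1(z)/m \leq w_z$, we obtain in any case
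\begin{equation}\label{eq:second}
a_z\gamma^z_1(k) \leq \frac{k-1}{k}\cdot\frac{a_z}{m}\,b_k\,\big(u_1(z)+1-k\big)_+ \leq \frac{k-1}{k}\, w_z\,b_k\,\frac{c+1-k}{c}.
\end{equation}

Taking $k=1$, we see that $\tau = \sum_{z \in \mathcal{Z}'} w_z$. By Lemma~\ref{lem:roots} (c) it follows that $\sum_{z \in \mathcal{Z}''} w_z = c - \tau$, and in particular that $\tau \leq c$. Now we add up the inequalities (\ref{eq:first}) and (\ref{eq:second}) and get
$$h^1(\PP^m,\cE(k)) \leq b_k\,\frac{c+1-k}{c}\Big(\tau + \frac{k-1}{k}(c-\tau)\Big) = b_k\,(c+1-k)\Big(1 - \frac{c-\tau}{kc}\Big).$$

\noindent (c): Assume that $h^1(\PP^m,\cE(k)) = b_k(c+1-k)$ for some $k$ with $2 \leq k \leq c$. By statement (b) we have $\tau = c$. Each $z \in \mathcal{Z}''$ has positive weight, so $\mathcal{Z}''$ is empty. Furthermore, (\ref{eq:first}) must be an equality for all $z \in \mathcal{Z}'$. As $k \geq 2$, this forces $u_1(z) \in \{0,c\}$. For these two values, (\ref{eq:convex}) is an equality in each of the degrees $1,\ldots,c$. Hence so is (\ref{eq:first}), and summation over $z$ gives our claim.
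\end{proof}

\section{Bounding the Deficiency}

\subsection*{Generating systems of a projection}
We now recall the construction of \cite{L1} and \cite{K}.

\begin{definition and remark}\label{def:system}
(A) Let $X \subset \PP^r$ be a smooth non-degenerate projective variety of dimension $n \geq 1$, codimension $e \geq 2$ and degree $d$. Choose homogeneous coordinates $x_0,\ldots,x_{n+1},y_1,\ldots,y_{e-1}$ such that $x_0,\ldots,x_{n+1}$ have no common zero on $X$, and let
$$\pi = (x_0:\cdots:x_{n+1}) : X \longrightarrow \PP^{n+1}$$
be the resulting finite morphism. Consider a family of forms $g_1,\ldots,g_\rho \in \mathbb{C}[y_1,\ldots,y_{e-1}]$ which consists of all monomials of degree $\leq 2$, each taken once, and possibly of some forms of degree $\geq 3$. We call this family a \textit{generating system} for $\pi$ if the induced homomorphism
$$\cF := \bigoplus_{j=1}^{\rho} \cO_{\PP^{n+1}}(-\deg g_j) \longrightarrow \pi_*\cO_X$$
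is surjective. The \textit{excess} of the system is the number $\varepsilon := \sum_j (\deg g_j - 2)_+$.

\noindent (B) Let $p \in \PP^{n+1}$ with $x_i(p) \neq 0$. The fibre $\pi^{-1}(p)$ is a finite subscheme of the affine space with coordinates $y_1/x_i,\ldots,y_{e-1}/x_i$. By Nakayama's lemma, the $g_j$ form a generating system if and only if their dehomogenizations span the coordinate ring of each fibre.

Let $V_s$ be the image in this ring of the polynomials of degree $\leq s$. If $V_s = V_{s+1}$, then $V_s$ is an ideal which contains $1$. So, the spaces $V_0 \subset V_1 \subset \cdots$ grow strictly until they fill the ring. In particular, $V_2$ is the whole ring if the fibre has length $\leq 3$, and also if it has length $4$ and does not lie on a line.
\end{definition and remark}

\begin{lemma}\label{lem:kernel}
In the situation of Definition and Remark~\ref{def:system}, assume that $g_1,\ldots,g_\rho$ is a generating system of excess $\varepsilon$, and let $\cE$ be the kernel of $\cF \to \pi_*\cO_X$. Then the following statements hold.
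\begin{itemize}
\item[\rm{(a)}] $\cE$ is a vector bundle of rank $\rho$ which satisfies (\ref{eq:low}).
\item[\rm{(b)}] $c_1(\cE^{\vee}(-2)) = d-e-1+\varepsilon$.
\item[\rm{(c)}] $\delta_X(k) \leq h^1(\PP^{n+1},\cE(k))$ for all $k$, with equality for $k \leq 2$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with statement (c). As $H^1(\PP^{n+1},\cF(k)) = 0$, the space $H^1(\PP^{n+1},\cE(k))$ is the cokernel of the composition
$$H^0(\PP^{n+1},\cF(k)) \longrightarrow H^0(\PP^r,\cO_{\PP^r}(k)) \longrightarrow H^0(X,\cO_X(k)).$$
The first of these maps is bijective for $k \leq 2$, and statement (c) follows.

\noindent (a): The sheaf $\pi_*\cO_X$ is Cohen-Macaulay of codimension one, so $\cE$ is locally free of rank $\rho$. For $k=1$ the above composition is injective, as $X$ is non-degenerate. For $k=0$ it is bijective. This gives (\ref{eq:low}) for $i = 0,1$. For $2 \leq i \leq n$ we have
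$$H^i(\PP^{n+1},\cE(1-i)) \cong H^{i-1}(X,\cO_X(1-i)),$$
and this space vanishes by Kodaira's theorem.

\noindent (b): We have $c_1(\pi_*\cO_X) = d$, hence $c_1(\cE^{\vee}(-2)) = d + \sum_j(\deg g_j - 2)$. In this sum, the constant $1$ contributes $-2$, the $e-1$ linear forms contribute $-1$ each, and the remaining forms contribute $\varepsilon$ altogether.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X \subset \PP^r$ be a smooth non-degenerate projective variety of dimension $n \geq 1$, codimension $e \geq 2$ and degree $d$. Assume that some finite linear projection $X \to \PP^{n+1}$ has a generating system of excess $\varepsilon$, and set $c := d-e-1+\varepsilon$. Then $\delta_X(k) = 0$ for all $k > c$, and
$$\delta_X(k) \leq \binom{k+n-1}{n}(c+1-k)\Big(1 - \frac{\Delta(X)+\varepsilon}{kc}\Big) \quad \mbox{for } 1 \leq k \leq c.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernel} (a) and (b), Theorem~\ref{thm:bundle} applies to $\cE$ with the given value of $c$. By Lemma~\ref{lem:kernel} (c) we have $\tau = \delta_X(1) = h^0(X,\cO_X(1)) - (n+e+1)$, so that $c - \tau = \Delta(X) + \varepsilon$. The inequality of Lemma~\ref{lem:kernel} (c) completes the proof.
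\end{proof}

\subsection*{Surfaces and threefolds}

\begin{reminder}\label{rem:mather}
Let $X \subset \PP^r$ be a smooth projective variety of dimension $n \leq 3$, and let $\pi : X \to \PP^{n+1}$ be a general linear projection. Then all fibres of $\pi$ have length $\leq n+1$, and only finitely many have length $n+1$. This is classical for surfaces. For threefolds it is a consequence of Mather's theorem \cite{Ma} (see \cite[Theorem 1.4]{K}).
\end{reminder}

We are ready to prove our first main result.

\begin{theorem}\label{thm:surface}
Let $r \geq 4$, let $X \subset \PP^r$ be a smooth non-degenerate surface of degree $d$, and set $c := d-r+1$. Then the following statements hold.
\begin{itemize}
\item[\rm{(a)}] $\delta_X(k) \leq \binom{k+1}{2}(d-r+2-k)_+$ for all $k \geq 1$.
\item[\rm{(b)}] More precisely, for $1 \leq k \leq c$ we have
$$\delta_X(k) \leq \binom{k+1}{2}(d-r+2-k)\Big(1 - \frac{\Delta(X)}{kc}\Big).$$
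\item[\rm{(c)}] $\length M(X) \leq \binom{d-r+4}{4}$.
\item[\rm{(d)}] For $r = 5$ and each $d \geq 4$ there is a surface $X$ for which {\rm (a)} is an equality for all $k \geq 1$ and {\rm (c)} is an equality.
\end{itemize}
\end{theorem}

\begin{proof}
(a), (b): By Reminder~\ref{rem:mather} and Definition and Remark~\ref{def:system} (B), the monomials of degree $\leq 2$ form a generating system for a general projection $X \to \PP^3$. So, Theorem~\ref{thm:general} applies with $n=2$, $e = r-2$ and $\varepsilon = 0$.

\noindent (c): This follows from statement (a), since $\sum_{k=1}^{c}\binom{k+1}{2}(c+1-k) = \binom{c+3}{4}$.

\noindent (d): By Bertini's theorem, there is a smooth divisor of bidegree $(d-2,1)$ on $\PP^1 \times \PP^2$. Now apply Lemma~\ref{lem:segre} with $n=2$.
\end{proof}

The vanishing which is contained in the next statement is due to Kwak \cite{K}.

\begin{corollary}\label{cor:threefold}
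Let $r \geq 5$ and let $X \subset \PP^r$ be a smooth non-degenerate threefold of degree $d$. Then
$$\delta_X(k) \leq \binom{k+2}{3}(d-r+4-k)_+ \quad \mbox{for all } k \geq 1.$$
For $r = 7$ and each $d \geq 5$ there is such a threefold with $\delta_X(k) = \binom{k+2}{3}(d-r+3-k)_+$ for all $k \geq 1$.
\end{corollary}

\begin{proof}
Let $\pi : X \to \PP^4$ be a general projection. By Reminder~\ref{rem:mather} and Definition and Remark~\ref{def:system} (B), the monomials of degree $\leq 2$ span the coordinate rings of all fibres, except for finitely many fibres of length $4$ which lie on a line. Choose a cubic form $g$ in $y_1,\ldots,y_{e-1}$ which does not vanish at the point at infinity of any of these lines. On each of the lines, $g$ restricts to a polynomial of degree exactly $3$. So, adding $g$ gives a generating system of excess $1$, and Theorem~\ref{thm:general} applies with $c = d-r+3$. The last claim is Lemma~\ref{lem:segre} with $n=3$.
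\end{proof}

\section{Surfaces of Maximal Deficiency}

\subsection*{Numerical consequences of equality}

\begin{definition}\label{def:maximal}
Let $r \geq 4$. We say that a smooth non-degenerate surface $X \subset \PP^r$ of degree $d$ is \textit{of maximal deficiency} if
$$\delta_X(k) = \binom{k+1}{2}(d-r+2-k) \quad \mbox{for some } k \mbox{ with } 2 \leq k \leq d-r+1.$$
\end{definition}

We leave out the degree $k=1$, in which equality just means that $\Delta(X) = 0$.

\begin{proposition}\label{prop:numerical}
Let $X \subset \PP^r$ be a surface of degree $d$ which is of maximal deficiency. Then the following statements hold.
\begin{itemize}
\item[\rm{(a)}] $X$ is an isomorphic linear projection of a smooth rational normal scroll in $\PP^{d+1}$.
\item[\rm{(b)}] $h_X(2) = 3r+3$.
\item[\rm{(c)}] Either $r = 5$, or else $r \geq 6$ and $d \leq r+2$.
\end{itemize}
\end{proposition}

\begin{proof}
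Set $c := d-r+1$, so that $c \geq 2$ and $d \geq 5$. Let $\cE$ be the bundle which belongs to the generating system used in the proof of Theorem~\ref{thm:surface}, and let $k$ be as in Definition~\ref{def:maximal}. By Lemma~\ref{lem:kernel} (c) and Theorem~\ref{thm:bundle} (b) we have $h^1(\PP^3,\cE(k)) = \binom{k+1}{2}(c+1-k)$. By Theorem~\ref{thm:bundle} (c), the same formula holds in the degrees $1$ and $2$. So, the equality in Lemma~\ref{lem:kernel} (c) yields
$$\delta_X(1) = c \qquad \mbox{and} \qquad \delta_X(2) = 3(c-1).$$

\noindent (a): The first equality says that $\Delta(X) = 0$. As $d \geq 5$, we conclude by Notation and Reminder~\ref{not:basic} (B).

\noindent (b): By statement (a) we have $h^0(X,\cO_X(2)) = 3d+3$. Hence $h_X(2) = 3d+3-3(d-r) = 3r+3$.

\noindent (c): By Severi's theorem \cite{S}, the only smooth non-degenerate surface in $\PP^4$ which is not linearly normal is the projected Veronese surface, which has degree $4$. Thus $r \geq 5$. Let $C$ be a general hyperplane section of $X$, and let $\Gamma \subset \PP^{r-2}$ be a general hyperplane section of $C$. Castelnuovo's estimates (see \cite[Chapter 3]{H}) give
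$$h_X(2) \geq h_X(1) + h_C(1) + h_\Gamma(2) \geq (r+1) + r + \min\{d,2r-3\}.$$
In view of statement (b) we get $\min\{d,2r-3\} \leq r+2$. For $r \geq 6$ this means that $d \leq r+2$.
\end{proof}

\subsection*{Two auxiliary results}

\begin{lemma}\label{lem:quadrics}
Let $X \subset \PP^5$ be a smooth non-degenerate surface of degree $d \geq 6$ which lies on three linearly independent quadrics. If $M(X) \neq 0$, then $X$ lies on a non-degenerate threefold of degree $3$.
\end{lemma}

\begin{proof}
Let $Q_1,Q_2,Q_3$ be linearly independent quadratic forms which vanish on $X$. They are irreducible, as $X$ is non-degenerate. So $Q_1$ and $Q_2$ define a complete intersection of dimension $3$ and degree $4$. Let $T$ be an irreducible component of it which contains $X$. As $T$ is non-degenerate, its degree is $3$ or $4$.

Assume that $\deg T = 4$. Then $(Q_1,Q_2)$ is the prime ideal of $T$, and hence $Q_1,Q_2,Q_3$ define a complete intersection surface $V \supseteq X$ of degree $8$. As $M(X) \neq 0$, we have $X \neq V$. So, $V$ links $X$ to a locally Cohen-Macaulay scheme $X'$ of pure dimension $2$ and degree $8-d \leq 2$. By the duality for linked schemes (see \cite[Chapter 5]{Mi}), the module $M(X)$ is, up to a shift, the graded dual of
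$$\bigoplus_{j \in \mathbb{Z}} H^2(\PP^5,\cI_{X'}(j)) \cong \bigoplus_{j \in \mathbb{Z}} H^1(X',\cO_{X'}(j)).$$
To reach a contradiction, we show that the latter module vanishes.

Two planes which meet in a single point do not form a Cohen-Macaulay scheme. So, if $X'$ is reduced, it is a plane, a quadric in some $\PP^3$, or a union of two disjoint planes. In these cases the vanishing is clear. If $X'$ is not reduced, it is a double structure on a plane $P$, and there is an exact sequence
$$0 \longrightarrow \mathcal{N} \longrightarrow \cO_{X'} \longrightarrow \cO_P \longrightarrow 0,$$
in which $\mathcal{N}$ is an $\cO_P$-module of rank one. Both $\cO_{X'}$ and $\cO_P$ have depth $2$ at each closed point of $P$, hence so has $\mathcal{N}$. Thus $\mathcal{N}$ is a line bundle on $P$. As line bundles on a plane have no first cohomology, the vanishing follows again.
\end{proof}

\begin{lemma}\label{lem:cubic}
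Let $X \subset \PP^5$ be a smooth non-degenerate surface of degree $d \geq 6$ whose general hyperplane section is rational. Assume that $X$ lies on a non-degenerate threefold $T$ of degree $3$. Then $T = S(1,1,1) = \PP^1 \times \PP^2$, and $X \subset T$ is a divisor of bidegree $(d-2,1)$.
\end{lemma}

\begin{proof}
By Notation and Reminder~\ref{not:basic} (B), the threefold $T$ is a rational normal scroll. Let $\varphi : \widetilde{T} \to T$ be its standard resolution by a $\PP^2$-bundle over $\PP^1$. Let $H$ denote the pull-back of the hyperplane class and $F$ the class of a fibre of this bundle, so that
$$H^3 = 3, \qquad H^2F = 1, \qquad F^2 = 0, \qquad K_{\widetilde{T}} = -3H + F.$$
The morphism $\varphi$ is an isomorphism away from the vertex of $T$, which has dimension at most one. Let $\widetilde{X} \sim aH + bF$ be the strict transform of $X$. Then $d = 3a+b$.

We first show that $a=1$. Let $\Sigma \subset \widetilde{T}$ be the preimage of a general hyperplane section of $T$. By Bertini's theorem $\Sigma$ is a smooth surface and $\widetilde{C} := \widetilde{X} \cap \Sigma$ is an integral curve. This curve maps birationally, and hence isomorphically, onto a smooth rational hyperplane section of $X$. So, the adjunction formula gives
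$$0 = 2 + (aH+bF)\big((a-2)H + (b+1)F\big)H = (a-1)(2d-3a-2).$$
Two lines in $\PP^4$ lie in a hyperplane, so the class $H - 2F$ is represented on $\Sigma$ by an effective divisor. This divisor has degree $1$ and hence does not contain $\widetilde{C}$. Therefore $0 \leq (H-2F)\cdot\widetilde{C} = d - 2a$, whence $2d-3a-2 \geq \frac{d}{2} - 2 > 0$. It follows that $a = 1$ and $b = d-3$.

It remains to show that $T$ is smooth. Assume that $o$ is a point of the vertex of $T$. Then $R := \varphi^{-1}(o)$ is a section of $\widetilde{T} \to \PP^1$ with $H \cdot R = 0$ and $F \cdot R = 1$.

Suppose that $R \subset \widetilde{X}$. Each fibre of $\widetilde{T} \to \PP^1$ meets $\widetilde{X}$ in a line, and this line meets $R$. So $X$ is a cone with vertex $o$. Being smooth, $X$ must be a plane, which is absurd.

Suppose that $R \not\subset \widetilde{X}$. Then $R \cap \widetilde{X}$ is a finite scheme of length $\widetilde{X} \cdot R = d-3 \geq 3$. So, the fibre over $o$ of the proper birational morphism $\widetilde{X} \to X$ is finite and of length at least $3$. As $X$ is normal, this contradicts Zariski's Main Theorem.

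Thus $T = \PP^1 \times \PP^2$, and the class $H + (d-3)F$ has bidegree $(d-2,1)$.
\end{proof}

\subsection*{The classification}
We now come to our second main result.

\begin{theorem}\label{thm:extremal}
Let $X \subset \PP^5$ be a smooth non-degenerate surface of degree $d \geq 6$. Then the following statements are equivalent.
\begin{itemize}
\item[\rm{(i)}] $\delta_X(k) = \binom{k+1}{2}(d-3-k)$ for some $k$ with $2 \leq k \leq d-4$.
\item[\rm{(ii)}] $\delta_X(k) = \binom{k+1}{2}(d-3-k)$ for all $k$ with $1 \leq k \leq d-4$.
\item[\rm{(iii)}] Up to a projective transformation, $X$ is a divisor of bidegree $(d-2,1)$ on the Segre threefold $\PP^1 \times \PP^2 \subset \PP^5$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii): This is Lemma~\ref{lem:segre} with $n=2$.

\noindent (ii) $\Rightarrow$ (i): This is clear, as $d \geq 6$.

\noindent (i) $\Rightarrow$ (iii): The surface $X$ is of maximal deficiency, and $M(X) \neq 0$. By Proposition~\ref{prop:numerical} (b) we have $h^0(\PP^5,\cI_X(2)) = 21 - 18 = 3$. So, by Lemma~\ref{lem:quadrics}, $X$ lies on a non-degenerate threefold of degree $3$. By Proposition~\ref{prop:numerical} (a), the general hyperplane section of $X$ is rational. We conclude by Lemma~\ref{lem:cubic}.
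\end{proof}

\begin{corollary}\label{cor:length}
Let $r \geq 5$ and let $X \subset \PP^r$ be a smooth non-degenerate surface of degree $d \geq 6$. Then
$$\length M(X) \leq \binom{d-1}{4}.$$
Equality holds if and only if $r=5$ and $X$ is as in Theorem~\ref{thm:extremal} {\rm (iii)}.
\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{thm:surface} (c), which also shows that it is strict for $r \geq 6$. For $r=5$, Theorem~\ref{thm:surface} (a) shows that equality is equivalent to statement (ii) of Theorem~\ref{thm:extremal}.
\end{proof}

\section{Examples and Problems}

\subsection*{Surfaces in higher codimension}
By Proposition~\ref{prop:numerical} (c), the bound of Theorem~\ref{thm:surface} (a) is strict in the degrees $2,\ldots,d-r+1$ as soon as $r \geq 6$ and $d \geq r+3$. We describe the surfaces which we expect to be extremal in this range. They belong to the family of divisors on threefold scrolls considered in \cite[Construction and Examples 7.1]{BLPS}.

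\begin{construction and examples}\label{ex:scroll}
(A) Let $5 \leq r < d$. Let $W := S(1,1,r-4) \subset \PP^r$, with hyperplane class $H$ and ruling plane $F$, and let $X_0 \subset W$ be a general member of the very ample linear system $|H + (d-r+2)F|$. Then $X_0$ is a smooth non-degenerate surface of degree $d$ with $\Delta(X_0) = 0$. As in the proof of Lemma~\ref{lem:segre} we have
$$\delta_{X_0}(k) = h^1\big(W,\cO_W((k-1)H - (d-r+2)F)\big).$$
For $k \geq 1$, the direct image of $\cO_W((k-1)H)$ on $\PP^1$ is the sum of the line bundles of degree $k-1+i(r-5)$, each taken $k-i$ times, for $0 \leq i \leq k-1$. Therefore
$$\delta_{X_0}(k) = \sum_{i=0}^{k-1} (k-i)\big(d-r+2-k-i(r-5)\big)_+.$$
For $r=5$ this is the bound of Theorem~\ref{thm:surface} (a).

\noindent (B) In low degrees, the classical hyperplane section method shows that $X_0$ is extremal. Let $X \subset \PP^r$ be any smooth non-degenerate surface of degree $d$, and let $k \geq 1$ with $k(r-2) < d$. Cutting twice with general hyperplanes and using Castelnuovo's estimate, one gets
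$$h^0(X,\cO_X(k)) \leq d\binom{k+1}{2} + k + 1 \quad \mbox{and} \quad h_X(k) \geq \sum_{j=0}^k (k-j+1)\big(1+j(r-2)\big) = h_W(k).$$
For $X_0$ the first estimate is an equality since $\Delta(X_0)=0$, and the second is an equality since $X_0 \subset W$. Hence $\delta_X(k) \leq \delta_{X_0}(k)$. For $r=5$, this argument covers about the first third of the range of Theorem~\ref{thm:surface} (a).
\end{construction and examples}

\subsection*{Open problems}

\begin{problem and remark}\label{prob}
(A) Let $X_0$ be as in Construction and Examples~\ref{ex:scroll}. We could not answer the following question for $r \geq 6$.
\begin{itemize}
\item[\rm{(P)}] \textit{Does $\delta_X(k) \leq \delta_{X_0}(k)$ hold for all smooth non-degenerate surfaces $X \subset \PP^r$ of degree $d$ and all $k$?}
\end{itemize}

\noindent (B) The varieties of Lemma~\ref{lem:segre} suggest a corresponding question in higher dimensions.
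\begin{itemize}
\item[\rm{(Q)}] \textit{Does $\delta_X(k) \leq \binom{k+n-1}{n}(d-n-1-k)_+$ hold for all smooth non-degenerate varieties $X \subset \PP^{2n+1}$ of dimension $n$ and degree $d$ and all $k \geq 1$?}
\end{itemize}
By Theorem~\ref{thm:general}, the inequality holds whenever some finite linear projection $X \to \PP^{n+1}$ has a generating system of excess $0$. This is always so for $n \leq 2$. For $n=3$, Corollary~\ref{cor:threefold} gives the inequality with $d+1$ in place of $d$.
\end{problem and remark}

\begin{thebibliography}{BLPS}

\bibitem[BLPS]{BLPS} M. Brodmann, W. Lee, E. Park, P. Schenzel, \textit{On surfaces of maximal sectional regularity}, arXiv:1502.01770.

\bibitem[BV]{BV} M. Brodmann, W. Vogel, \textit{Bounds for the cohomology and the Castelnuovo regularity of certain surfaces}, Nagoya Math. J. 131 (1993), 109--126.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, \textit{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

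\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, \textit{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, \textit{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem[H]{H} J. Harris, \textit{Curves in projective space}, with the collaboration of D. Eisenbud, S\'eminaire de Math\'ematiques Sup\'erieures 85, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[K]{K} S. Kwak, \textit{Castelnuovo regularity for smooth subvarieties of dimensions $3$ and $4$}, J. Algebraic Geom. 7 (1998), 195--206; arXiv:math/9802013.

\bibitem[L1]{L1} R. Lazarsfeld, \textit{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. 55 (1987), 423--429.

\bibitem[L2]{L2} R. Lazarsfeld, \textit{Positivity in algebraic geometry I}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 48, Springer, 2004.

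\bibitem[MP]{MP} M. Martin-Deschamps, D. Perrin, \textit{Sur les bornes du module de Rao}, C. R. Acad. Sci. Paris S\'er. I Math. 317 (1993), 1159--1162.

\bibitem[Ma]{Ma} J. N. Mather, \textit{Generic projections}, Ann. of Math. (2) 98 (1973), 226--245.

\bibitem[Mi]{Mi} J. C. Migliore, \textit{Introduction to liaison theory and deficiency modules}, Progress in Mathematics 165, Birkh\"auser, 1998.

\bibitem[MN]{MN} R. M. Mir\'o-Roig, S. Nollet, \textit{Bounds on the Rao function}, J. Pure Appl. Algebra 152 (2000), 253--266.

\bibitem[N]{N} U. Nagel, \textit{Non-degenerate curves with maximal Hartshorne-Rao module}, Math. Z. 244 (2003), 753--773.

\bibitem[Pi]{Pi} H. Pinkham, \textit{A Castelnuovo bound for smooth surfaces}, Invent. Math. 83 (1986), 321--332.

\bibitem[R]{R} J. Rathmann, \textit{A remark on Lazarsfeld's approach to Castelnuovo-Mumford regularity}, arXiv:2003.05035.

\bibitem[S]{S} F. Severi, \textit{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo 15 (1901), 33--51.

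\end{thebibliography}

\end{document}
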